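\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Keller-Segel steady states with unbounded mass]{An elementary construction of Keller-Segel steady states with unbounded mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem
\[
\left\{
\begin{array}{ll}
-\Delta u+u=\lambda e^u & \mbox{in } B(0,r_0)\subset\rr^N,\\
\partial_\nu u=0 & \mbox{on } \partial B(0,r_0),
\end{array}
\right.
\]
which describes the steady states of the Keller-Segel system. Pistoia and Vaira proved that for $N\ge2$ and small $\lambda>0$ it has a radial solution whose mass diverges and concentrates at the boundary as $\lambda\to0$. We give a short proof of their theorem. One estimate, obtained by comparing $u'$ with a sine function, yields both the existence of the solution and its limit.
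\end{abstract}


\maketitle

\section{Introduction}

In the model of chemotaxis due to Keller and Segel \cite{ks}, cells of density $v$ drift up the gradient of a chemical of concentration $u$, which they produce. In a bounded smooth domain $\Omega\subset\rr^N$ with outer normal $\nu$, the steady states are the positive solutions of
\begin{equation}\label{sis}
\left\{
\begin{array}{ll}
\Delta v-\nabla\cdot(v\nabla u)=0 & \mbox{in }\Omega,\\
\Delta u-u+v=0 & \mbox{in }\Omega,\\
\partial_\nu u=\partial_\nu v=0 & \mbox{on }\partial\Omega.
\end{array}
\right.
\end{equation}
They are the pairs $(u,\lambda e^u)$, where $\lambda>0$ is a constant and
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
-\Delta u+u=\lambda e^u & \mbox{in }\Omega,\\
\partial_\nu u=0 & \mbox{on }\partial\Omega.
\end{array}
\right.
\end{equation}

Nonconstant steady states were found by Schaaf \cite{s} on an interval, by Biler \cite{b} in a ball, and by Senba and Suzuki \cite{ss} and Wang and Wei \cite{ww} in planar domains. In the plane, del Pino and Wei \cite{dw} built solutions that concentrate at finitely many points as $\lambda\to0$, with bounded mass $\int_\Omega v$. Pistoia and Vaira \cite{pv} then discovered solutions in a ball whose mass is unbounded and gathers along the whole boundary. Related solutions were later constructed in \cite{dpv,bcn1,bcn2,bcr}.

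The purpose of this paper is to give an elementary proof of the theorem of \cite{pv}. From now on $\Omega=B(0,r_0)$, radial functions are written as functions of $r=|x|$, and $\U$ is the solution of
\begin{equation}\label{G}
-\Delta\U+\U=0\ \mbox{ in }\Omega,\qquad \U=1\ \mbox{ on }\partial\Omega.
\end{equation}
Set $a_1:=\sqrt2/\U'(r_0)$, fix any $a_2,a_3\in\rr$, and let $\e_\lambda$ be the small positive root of
\begin{equation}\label{eps}
\ln\frac4{\e_\lambda^2}-\ln\lambda=\frac{a_1}{\e_\lambda}+a_2+a_3\e_\lambda .
\end{equation}
This is the scale used in \cite{pv}, where $a_2$ and $a_3$ have particular values.

\begin{theorem}\label{main}
Let $N\ge2$ and $r_0>0$. There is $\lambda_0>0$ such that, for every $\lambda\in(0,\lambda_0)$, problem \eqref{p} has a positive, radial, strictly increasing solution $u_\lambda$, and $v_\lambda:=\lambda e^{u_\lambda}$ satisfies
\begin{equation}\label{mass}
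\lim_{\lambda\to0}\int_\Omega v_\lambda\,dx=+\infty .
\end{equation}
Furthermore $\e_\lambda\to0$ and
\begin{equation}\label{conv}
\lim_{\lambda\to0}\e_\lambda u_\lambda=\frac{\sqrt2}{\U'(r_0)}\,\U\qquad\mbox{uniformly in }\overline\Omega .
\end{equation}
More precisely, $v_\lambda$ is bounded on each compact subset of $\Omega$ independently of $\lambda$, and
\begin{equation}\label{sandwich}
|\ln\lambda|\,\U\le u_\lambda\le\Big(|\ln\lambda|+O\big(|\ln\lambda|^{2/3}\big)\Big)\,\U\qquad\mbox{in }\overline\Omega .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{pv}, where \eqref{conv} is stated on compact subsets of $\Omega$. We do not address uniqueness.

The proof in \cite{pv} matches an interior and a boundary expansion to third order, inverts the linearized operator and applies the contraction principle. A second proof is due to Bonheure, Casteras and Noris \cite{bcn1}, along the lines of \cite{bgnt}. They find a mountain pass solution in the cone of nondecreasing radial functions (see \cite{st,bnw}), and then identify its limit in a separate asymptotic analysis.

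Here we shoot from the origin with $u(0)=t\,\U(0)$. We start at $t=|\ln\lambda|$ and raise $t$ until $u$ is about to lose its monotonicity. As long as $u$ is increasing, $u'$ is a positive solution of a linear equation whose potential contains $\lambda e^u$. Such a solution cannot oscillate, and this bounds $\lambda e^u$ inside the ball \emph{independently of $\lambda$ and $t$}. The bound shows that the process stops, and that it stops at $t\sim|\ln\lambda|$. No approximate solution, variational argument or compactness argument is needed, and the boundary layer never has to be described.

Both tools are classical. Shooting gives the existence of increasing radial solutions of Neumann problems in the work of Barutello, Secchi and Serra \cite{bss} and of Boscaggin, Colasuonno and Noris \cite{bocn}. The endpoint of an interval of increasing trajectories is also used by Li, Niu and Zhou \cite{lnz} for an exponential equation on spheres. Lemma \ref{sturm} below is Sturm's comparison argument, and is an instance of the familiar principle that monotone solutions are stable (see \cite{d}). What we add is the observation that this one estimate settles the singular limit together with existence. The proof uses no result from the works cited.

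In Section \ref{sec2} we solve the Cauchy problem and compare its solution with $t\,\U$. Section \ref{sec3} contains the interior estimate, and Section \ref{sec4} the proof of Theorem \ref{main}.

\section{The Cauchy problem}\label{sec2}

For radial functions $\Delta u=u''+\frac{N-1}{r}u'$, and the equation in \eqref{p} becomes
\begin{equation}\label{ode}
u''+\frac{N-1}{r}u'=u-\lambda e^u\qquad\mbox{in }(0,r_0].
\end{equation}
The function $\U$ is a positive multiple of $\sum_{k\ge0}r^{2k}/\prod_{j=1}^k2j(2j+N-2)$. Hence it is smooth, $0<\U(0)\le\U\le1$, and $\U'>0$ in $(0,r_0]$. We set $C_0:=e^{r_0^2/(2N)}$.

\begin{lemma}\label{cauchy}
Let $\lambda>0$. For each $t\ge0$ there is a solution $u_t\in C^2([0,r_0])$ of \eqref{ode} with $u_t(0)=t\,\U(0)$ and $u_t'(0)=0$, such that $u_t(r)$ is continuous in $(t,r)$. It satisfies $u_t\le t\,\U$, $u_t'\le t\,\U'$ and
\begin{equation}\label{lap}
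\Delta u_t(r)\ge t\,\U(r)-C_0\max_{[0,r]}\lambda e^{u_t}\qquad\mbox{for } r\in[0,r_0].
\end{equation}
\end{lemma}

\begin{proof}
Consider the Volterra equation
\[
\phi(r)=\int_0^r\!\!\int_0^s\Big(\frac\tau s\Big)^{N-1}\Big[\,|\phi(\tau)|+\lambda e^{t\,\U(\tau)-|\phi(\tau)|}\Big]\,d\tau\,ds .
\]
Its kernel is bounded, and the bracket is globally Lipschitz in $\phi$ with constant $1+\lambda e^t$. So the Picard iterates converge uniformly for $r\in[0,r_0]$ and bounded $t$, to a solution that is continuous in $(t,r)$. The equation shows that $\phi\in C^2([0,r_0])$, $\phi(0)=\phi'(0)=0$, $\phi\ge0$ and $\phi'\ge0$. Therefore $\Delta\phi=\phi+\lambda e^{t\,\U-\phi}$, and $u_t:=t\,\U-\phi$ solves \eqref{ode}.

It remains to prove \eqref{lap}. Fix $r$ and let $M:=\max_{[0,r]}\lambda e^{u_t}$. Since $\phi$ is nondecreasing, $\phi'(s)\le\frac sN(\phi(s)+M)$ for $s\le r$. Integrating, we get $\phi(r)+M\le C_0M$. Hence $\Delta u_t(r)=t\,\U(r)-\phi(r)-\lambda e^{u_t(r)}\ge t\,\U(r)-C_0M$.
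\end{proof}

\section{The interior estimate}\label{sec3}

\begin{lemma}\label{sturm}
Let $\lambda>0$ and let $u$ be a nonconstant solution of \eqref{ode} with $u'\ge0$. Then, for every $r\in(0,r_0)$, we have $u'(r)>0$ and
\begin{equation}\label{K}
\lambda e^{u(r)}\le K(r):=1+\frac{N^2-1}{4r^2}+\frac{\pi^2}{(r_0-r)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{ode}, we see that $\psi:=r^{(N-1)/2}u'\ge0$ solves
\[
\psi''+Q\psi=0,\qquad Q(r):=\lambda e^{u(r)}-1-\frac{N^2-1}{4r^2}.
\]
A zero of $\psi$ in $(0,r_0)$ would be a double zero and would force $\psi\equiv0$. So $\psi>0$ in $(0,r_0)$.

Fix $r\in(0,r_0)$ and put $k:=\pi/(r_0-r)$. Two integrations by parts give
\[
\int_r^{r_0}\big(Q(s)-k^2\big)\,\psi(s)\sin\big(k(s-r)\big)\,ds=-k\big(\psi(r)+\psi(r_0)\big)<0 .
\]
Thus $Q<k^2$ somewhere in $(r,r_0)$. Since $Q$ is increasing, $Q(r)<k^2$, which gives \eqref{K}.
\end{proof}

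\section{A shooting argument and the proof of the main theorem}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
Write $L:=-\ln\lambda$, so that $\lambda e^u=e^{u-L}$. We choose $\lambda_0$ so that every $\lambda\in(0,\lambda_0)$ satisfies
\begin{equation}\label{small}
L\,\U(0)>\max\{C_0,\,K(r_0/2)\}.
\end{equation}

\medskip
\noindent{\em Step 1. Existence.}
For $t\ge L$ and $r\in[0,r_0]$ we have
\[
u_t'(r)=r\,p_t(r),\qquad\mbox{where}\quad p_t(r):=\int_0^1\sigma^{N-1}\big(u_t-\lambda e^{u_t}\big)(\sigma r)\,d\sigma .
\]
By Lemma \ref{cauchy}, the function $m(t):=\min_{[0,r_0]}p_t$ is continuous.

For $t=L$ we have $u_L\le L\,\U\le L$, so $\lambda e^{u_L}\le1$. Then \eqref{lap} and \eqref{small} give $u_L-\lambda e^{u_L}=\Delta u_L>0$. Hence $m(L)>0$.

Whenever $m(t)>0$, the function $u_t$ is strictly increasing and Lemma \ref{sturm} applies. Also $\Delta u_t=u_t-e^{u_t-L}\le L$, because $e^x\ge x$. Together with \eqref{lap}, this gives
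\begin{equation}\label{two}
\lambda e^{u_t(r)}\le K(r)\quad\mbox{and}\quad t\,\U(r)\le L+C_0K(r)\qquad\mbox{for all }r\in(0,r_0).
\end{equation}
The second inequality fails for large $t$. Therefore $m$ has a first zero $t_\lambda>L$, and by continuity \eqref{two} also holds at $t=t_\lambda$.

Let $u_\lambda$ denote the solution $u_t$ with $t=t_\lambda$. It is nondecreasing and positive. By \eqref{two} and \eqref{small},
\[
Np_{t_\lambda}(0)=u_\lambda(0)-\lambda e^{u_\lambda(0)}\ge L\,\U(0)-K(r_0/2)>0 .
\]
In particular $u_\lambda$ is not constant, so $p_{t_\lambda}>0$ in $(0,r_0)$ by Lemma \ref{sturm}. Since $m(t_\lambda)=0$, the function $p_{t_\lambda}$ must vanish at $r_0$. Thus $u_\lambda'(r_0)=0$, and $u_\lambda$ is a strictly increasing solution of \eqref{p}. By \eqref{two}, $v_\lambda\le K(r)$ in $B(0,r)$ for every $r<r_0$.

\medskip
\noindent{\em Step 2. Proof of \eqref{sandwich}.}
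Take $r=r_0-L^{-1/3}$ in \eqref{two}, with $L$ large. Then $\U(r)=1-O(L^{-1/3})$ and $K(r)=O(L^{2/3})$, so $t_\lambda=L+O(L^{2/3})$. The upper bound follows from $u_\lambda\le t_\lambda\U$.

Since $u_\lambda'\ge0=u_\lambda'(r_0)$, we have $u_\lambda''(r_0)\le0$. By \eqref{ode} and \eqref{small},
\[
e^{u_\lambda(r_0)-L}\ge u_\lambda(r_0)\ge L\,\U(0)>1 .
\]
So $u_\lambda-L\,\U$ is positive on $\partial\Omega$, and $(-\Delta+1)(u_\lambda-L\,\U)=v_\lambda>0$ in $\Omega$. The maximum principle gives the lower bound.

\medskip
\noindent{\em Step 3. Proof of \eqref{mass} and \eqref{conv}.}
Integrating \eqref{p} and using \eqref{sandwich}, we obtain
\[
\int_\Omega v_\lambda\,dx=\int_\Omega u_\lambda\,dx\ge L\int_\Omega\U\,dx\longrightarrow+\infty .
\]
Finally, \eqref{eps} reads $h(\e_\lambda)=L$, where $h(\e):=a_1/\e+a_2+a_3\e-\ln(4/\e^2)$. The function $h$ is strictly decreasing near $0$, and $\e h(\e)\to a_1>0$ as $\e\to0^+$. Hence $\e_\lambda$ is well defined for small $\lambda$, tends to $0$, and satisfies $\e_\lambda L\to a_1$. Multiplying \eqref{sandwich} by $\e_\lambda$ gives \eqref{conv}.
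\end{proof}

\begin{remark}
The shape of the boundary layer, which is the starting point of \cite{pv}, is not part of Theorem \ref{main}, but it can now be recovered. We have $0\le u_\lambda'\le t_\lambda\U'$, and the integral of $t_\lambda\U'-u_\lambda'$ over $(0,r_0)$ is $t_\lambda-u_\lambda(r_0)=o(L)$. So $u_\lambda'/L\to\U'$ in $L^1(0,r_0)$, and $u_\lambda'/(Lr)$ is bounded. Multiplying \eqref{ode} by $u_\lambda'$ and integrating, we find
\[
\frac{v_\lambda(r_0)-v_\lambda(0)}{L^2}=\frac1{L^2}\int_0^{r_0}\Big(u_\lambda-\frac{N-1}{r}u_\lambda'\Big)u_\lambda'\,dr\longrightarrow\int_0^{r_0}\U''\U'\,dr=\frac1{a_1^2}.
\]
As $v_\lambda(0)$ is bounded, $\e_\lambda^2v_\lambda(r_0)\to1$. Thus $w_\lambda(s):=\ln\big(\e_\lambda^2v_\lambda(r_0+\e_\lambda s)\big)$ satisfies $-w_\lambda''=e^{w_\lambda}+O(\e_\lambda)$, $w_\lambda(0)\to0$ and $w_\lambda'(0)=0$. By continuous dependence,
\[
w_\lambda(s)\longrightarrow\ln\frac{4e^{\sqrt2s}}{(1+e^{\sqrt2s})^2}\qquad\mbox{locally uniformly in }(-\infty,0].
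\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{bss} V. Barutello, S. Secchi, E. Serra, {\em A note on the radial solutions for the supercritical H\'enon equation}, J. Math. Anal. Appl. 341 (2008), 720--728.

\bibitem{b} P. Biler, {\em Local and global solvability of some parabolic systems modelling chemotaxis}, Adv. Math. Sci. Appl. 8 (1998), 715--743.

\bibitem{bcn1} D. Bonheure, J.-B. Casteras, B. Noris, {\em Multiple positive solutions of the stationary Keller-Segel system}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1603.07374.

\bibitem{bcn2} D. Bonheure, J.-B. Casteras, B. Noris, {\em Layered solutions with unbounded mass for the Keller-Segel equation}, J. Fixed Point Theory Appl. 19 (2017), 529--558.

\bibitem{bcr} D. Bonheure, J.-B. Casteras, C. Rom\'an, {\em Unbounded mass radial solutions for the Keller-Segel equation in the disk}, Calc. Var. Partial Differential Equations 60 (2021); arXiv:1709.10471.

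\bibitem{bgnt} D. Bonheure, M. Grossi, B. Noris, S. Terracini, {\em Multi-layer radial solutions for a supercritical Neumann problem}, J. Differential Equations 261 (2016), 455--504.

\bibitem{bnw} D. Bonheure, B. Noris, T. Weth, {\em Increasing radial solutions for Neumann problems without growth restrictions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 573--588.

\bibitem{bocn} A. Boscaggin, F. Colasuonno, B. Noris, {\em Multiple positive solutions for a class of $p$-Laplacian Neumann problems without growth conditions}, ESAIM Control Optim. Calc. Var. 24 (2018); arXiv:1703.05727.

\bibitem{dpv} M. del Pino, A. Pistoia, G. Vaira, {\em Large mass boundary condensation patterns in the stationary Keller-Segel system}, J. Differential Equations 261 (2016); arXiv:1403.2511.

\bibitem{dw} M. del Pino, J. Wei, {\em Collapsing steady states of the Keller-Segel system}, Nonlinearity 19 (2006), 661--684.

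\bibitem{d} L. Dupaigne, {\em Stable solutions of elliptic partial differential equations}, Chapman \& Hall/CRC, Boca Raton, 2011.

\bibitem{ks} E. F. Keller, L. A. Segel, {\em Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. 26 (1970), 399--415.

\bibitem{lnz} Y. Li, Q. Niu, W. Zhou, {\em The $\lambda>0$ case for $\Delta u=\lambda-ce^u$ type equation on high dimensional spheres}, preprint (2026), arXiv:2610.28520.

\bibitem{pv} A. Pistoia, G. Vaira, {\em Steady states with unbounded mass of the Keller-Segel system}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 203--222; arXiv:1211.1900.

\bibitem{s} R. Schaaf, {\em Stationary solutions of chemotaxis systems}, Trans. Amer. Math. Soc. 292 (1985), 531--556.

\bibitem{ss} T. Senba, T. Suzuki, {\em Some structures of the solution set for a stationary system of chemotaxis}, Adv. Math. Sci. Appl. 10 (2000), 191--224.

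\bibitem{st} E. Serra, P. Tilli, {\em Monotonicity constraints and supercritical Neumann problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 63--74.

\bibitem{ww} G. Wang, J. Wei, {\em Steady state solutions of a reaction-diffusion system modeling chemotaxis}, Math. Nachr. 233/234 (2002), 221--236.

\end{thebibliography}

\end{document}
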